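\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Polarized endomorphisms of threefolds]
{A short proof of the equivariant minimal model program for polarized endomorphisms of threefolds}
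\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polarized endomorphism of a $\Q$-factorial klt projective variety of dimension at most three in characteristic $p>5$. Cascini, Meng and Zhang constructed a minimal model program which is equivariant for a power of $f$ when $p\nmid\deg f$. They described its end product when $p$ does not divide the degree of the Galois closure $f^{\Gal}$.

We give a short proof of their theorem. Equivariance follows from recurrence in a compact group. The end product is controlled by one lemma on two-dimensional local rings.

Separability of $f$ suffices for everything except the singularities of the intermediate surfaces. When $p\nmid\deg f^{\Gal}$, these surfaces are shown to be klt.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>5$.

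A surjective endomorphism $f$ of a projective variety $X$ over $k$ is called {\it $q$-polarized}, for an integer $q>1$, when some ample Cartier divisor $H$ satisfies $f^*H\sim qH$. If $X$ is normal and $f$ is separable, we write $R_f$ for its ramification divisor and $f^{\Gal}$ for its Galois closure.

Our aim is a simpler proof of the theorem of Cascini, Meng and Zhang \cite[Theorem 1.6]{CMZ} on the $f$-equivariant minimal model program (MMP) in dimension at most three. Their theorem is contained in Theorem \ref{thm-main} below, which we deduce from two results.

The first concerns a single {\it step} of the MMP, that is, a divisorial contraction, flip or Fano contraction of a $K_X$-negative extremal ray. Call a variety {\it admissible} if it is normal, projective, $\Q$-factorial, of dimension at most three, and klt when its dimension is three.

\begin{theorem}\label{thm-step}
Let $f$ be a $q$-polarized endomorphism of an admissible variety $X$, and let $X\dashrightarrow X'$ be a step of the MMP. After raising $f$ and $q$ to the same positive power, $f$ induces a $q$-polarized endomorphism $f'$ of $X'$. Moreover, $f^*=q\,\id$ on $\N^1(X)$ if and only if $f'^*=q\,\id$ on $\N^1(X')$.
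\end{theorem}

In \cite{MZ1}, \cite{CMZ} and \cite{MZ2}, a birational extremal ray is shown to be periodic by following the orbit of its exceptional locus. For flips this requires $p\nmid q$ (cf.~\cite[Remark 6.3]{CMZ}). We argue in the cone of curves instead. The map $q^{-1}f^*$ lies in a compact group, by \cite[Proposition 2.9]{MZ1}, and a $K_X$-negative extremal ray is isolated. Isolated rays were used earlier for a similar purpose by Meng \cite[Section 4]{Me}.

The second result concerns the base of a Fano contraction of a threefold. In characteristic zero such a base is klt. No such fact is assumed here; see \cite{BK} for a discussion in positive characteristic.

\begin{theorem}\label{thm-base}
Let $\pi:X\to S$ be a Fano contraction of an admissible threefold onto a surface, and let $g$ be a separable polarized endomorphism of $S$.
\begin{itemize}
\item[(1)] Every point $y$ with $g^{-1}(y)=\{y\}$ lies on $\Supp R_g$.
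\item[(2)] If $p\nmid\deg g^{\Gal}$, then $S$ is klt.
\item[(3)] If $K_S$ is pseudo-effective, then $S$ is $Q$-abelian.
\end{itemize}
\end{theorem}

In \cite[Sections 9 and 10]{CMZ}, the surface is studied on its own. That approach uses index one covers, Wahl's argument for log canonicity, $F$-regularity and local fundamental groups, $\ell$-adic Euler characteristics, and the classification of Gorenstein lc singularities. We keep the klt threefold above $S$. Then (1) reduces to the local Lemma \ref{lem-local}, and (2) and (3) follow from (1) without any of those tools.

We can now state the main theorem.

\begin{theorem}\label{thm-main}
Let $X$ be a $\Q$-factorial klt projective variety with $\dim(X)\le 3$, and let $f$ be a separable $q$-polarized endomorphism of $X$. After raising $f$ and $q$ to the same positive power, there is a sequence of steps of the MMP
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r=Y$$
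such that $f$ induces an endomorphism $f_i$ of each $X_i$, and the following hold.
\begin{itemize}
\item[(1)] $K_Y\sim_\Q 0$, and $f_r$ is quasi-\'etale.
\item[(2)] $X=Y$ when $K_X$ is pseudo-effective.
\item[(3)] Every $f_i$ is separable and $q$-polarized.
\item[(4)] $f^*=q\,\id$ on $\N^1(X)$ if and only if $f_r^*=q\,\id$ on $\N^1(Y)$.
\item[(5)] When $K_X$ is not pseudo-effective, $Y$ is $Q$-abelian and the sequence is an MMP over $Y$.
\item[(6)] Every $X_i$ is $\Q$-factorial, and $X_i\dashrightarrow Y$ is an equi-dimensional morphism whose fibres are all irreducible.
\item[(7)] If some step $X_i\dashrightarrow X_{i+1}$ is birational, then $\dim(Y)\le\dim(X_i)-2$, and $f^*=q\,\id$ on $\N^1(X)$.
\item[(8)] If $p\nmid\deg f^{\Gal}$, then every $X_i$ is klt.
\end{itemize}
\end{theorem}

The statement \cite[Theorem 1.6]{CMZ} assumes $p\nmid q$, which implies separability because $\deg f=q^{\dim(X)}$. It also assumes $p\nmid\deg f^{\Gal}$ in (5)--(7), and in place of (8) it asserts that the $X_i$ are lc, and klt if $\dim(Y)>0$. So Theorem \ref{thm-main} gives all of it.

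Two further ingredients of \cite{CMZ} are avoided. Lemma \ref{lem-pol} replaces the structure theorem for the Albanese morphism \cite[Theorem 1.2]{CMZ}. The cone theorem replaces the rational chain connectedness of fibres over klt threefolds. We do not reprove \cite[Theorems 1.2 and 1.5]{CMZ}, since they are no longer needed. Apart from standard foundations, our inputs are the ordinary MMP, resolution of singularities, and the classification of smooth surfaces with $K\equiv0$. The elementary steps shared with earlier papers are credited and proved where they occur.

\section{Preliminary results}

\begin{setup}{\bf Notation and terminology.}
We follow \cite{KM}, and \cite{Ko} for singularities of excellent surfaces. Points are closed unless we say otherwise. The space of $\R$-Cartier divisors modulo numerical equivalence is $\N^1(X)$.

A finite surjective morphism of normal varieties is open, by going-down. It is {\it quasi-\'etale} if it is \'etale in codimension one. A variety is {\it $Q$-abelian} if it has a quasi-\'etale cover by an abelian variety. A point counts as an abelian variety, and its identity map as $q$-polarized.

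If $f$ is a surjective endomorphism of a projective variety $X$, then $f^*$ is injective on $\N^1(X)$, hence bijective. Consequently $f$ is finite, $f^*$ is an automorphism of the nef cone, and $f_*$ is an automorphism of $\NE(X)$.
\end{setup}

\begin{setup}\label{mmp}{\bf The ordinary MMP.}
Let $X$ be admissible. We use the facts below. For threefolds, see \cite[Theorems 1.1--1.3 and 1.7]{BW}, \cite{Bi} and \cite{HX}. For surfaces, see \cite[Theorems 1.1, 1.3 and Section 3]{Ta}. The formal consequences are derived as in \cite[Chapter 3]{KM}.
\begin{itemize}
\item[(M1)] For an ample $\Q$-divisor $H$, only finitely many extremal rays of $\NE(X)$ are $(K_X+H)$-negative. If $(X,\Delta)$ is a klt threefold pair, every $(K_X+\Delta)$-negative extremal ray is spanned by a rational curve.
\item[(M2)] A $K_X$-negative extremal ray $R$ has a contraction $\tau:X\to Z$, with $Z$ normal projective and $\tau_*\OO_X=\OO_Z$. A $\Q$-divisor which vanishes on $R$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Z$.
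\item[(M3)] If $\tau$ is small, its flip $\tau^+:X^+\to Z$ exists. It is the unique small projective birational morphism from a normal variety whose canonical divisor is $\Q$-Cartier and ample over $Z$. Strict transform identifies $\N^1(X)$ with $\N^1(X^+)$, and the curves contracted by $\tau^+$ span an extremal ray $R^+$.
\item[(M4)] Every step leads to an admissible variety, and birational steps preserve klt singularities. If $K_X$ is not pseudo-effective, some finite sequence of steps ends with a Fano contraction.
\end{itemize}
Log resolutions exist for threefolds \cite{CP} and for excellent surfaces \cite{Li}.
\end{setup}

\begin{setup}\label{disc}{\bf Log discrepancies.}
Let $W$ be a normal $\Q$-Gorenstein variety, or the spectrum of a normal $\Q$-Gorenstein complete local ring of dimension two. For a divisorial valuation $v=c\operatorname{ord}_E$, with $c>0$, put $A_W(v)=c\,(1+a(E,W))$. Thus $W$ is klt exactly when $A_W>0$.

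Let $g:W'\to W$ be a finite surjective separable morphism of such schemes, so that $K_{W'}=g^*K_W+R_g$. Denote by $g_*v$ the restriction to $W$ of a divisorial valuation $v$ over $W'$, without rescaling. Then
\begin{equation}\label{eq-disc}
A_W(g_*v)\le A_{W'}(v)+v(R_g),\quad\text{with equality if } p\nmid\deg g^{\Gal}.
\end{equation}
This expresses the fact that the different exponent is at least the ramification index minus one, with equality in the tame case; see \cite[2.41--2.43]{Ko}.

A divisorial valuation centred at $y\in W$ has an extension centred at any prescribed point of $g^{-1}(y)$. Indeed, the group of $g^{\Gal}$ acts transitively on the points above $y$.
\end{setup}

\begin{lemma}\label{lem-field}{\rm(cf.~\cite[Section 2]{CMZ})}
Let $f$ be a separable surjective endomorphism of a normal projective variety $X$.
\begin{itemize}
\item[(1)] If $p\nmid\deg f^{\Gal}$, then $p\nmid\deg(f^s)^{\Gal}$ for all $s\ge1$.
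\item[(2)] Let $X\dashrightarrow Y$ be a dominant map to a normal projective variety, with $k(Y)$ algebraically closed in $k(X)$. If $f$ induces an endomorphism $g$ of $Y$, then $g$ is separable and $\deg g^{\Gal}$ divides $\deg f^{\Gal}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $F\subseteq F'\subseteq F''$ be finite separable extensions. Suppose the Galois closures $M$ of $F'/F$ and $M'$ of $F''/F'$ have degrees prime to $p$. Then $MM'/M$ is Galois of degree prime to $p$. The same holds for its conjugates over $F$, and so for their compositum. This compositum is Galois over $F$ and contains $F''$. Now use induction on $s$.

(2) Put $K=k(X)$, $L=k(Y)$ and $\sigma=f^*$. Let $M$ be the Galois closure of $K/\sigma K$. Since $\sigma L$ is algebraically closed in $\sigma K$, the minimal polynomial over $\sigma L$ of an element of $L$ stays irreducible over $\sigma K$. It is therefore separable and splits in $M$. So $L/\sigma L$ has a Galois closure $M'\subseteq M$. As $M'\cap\sigma K=\sigma L$, the restriction map $\Gal(M/\sigma K)\to\Gal(M'/\sigma L)$ is onto.
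\end{proof}

\begin{lemma}\label{lem-fibre}{\rm(cf.~\cite[Lemmas 7.3 and 7.5]{CMZ})}
Let $\pi:X\to Y$ be a surjective morphism of normal projective varieties with connected fibres $X_y$. Let $f$ and $g$ be surjective endomorphisms with $\pi\circ f=g\circ\pi$. Then $f(X_y)=X_{g(y)}$ for every $y$. In particular, $f^{-1}(E)\subseteq E$ implies $g^{-1}(\pi(E))\subseteq\pi(E)$.
\end{lemma}

\begin{proof}
Since $g$ is finite, $X_y$ is open and closed in $f^{-1}(X_{g(y)})$. Since $f$ is an open and closed map, $f(X_y)$ is open and closed in the connected set $X_{g(y)}$, and so equals it. If $g(y)\in\pi(E)$, it follows that $X_y$ meets $f^{-1}(E)$. This gives the last assertion.
\end{proof}

\section{Polarizations and the pseudo-effective case}

The numerical part of the next lemma is due to Meng and Zhang \cite[Proposition 2.9]{MZ1}. Correcting a polarization by an element of $\Pic^0$ goes back to \cite[Lemma 2.3]{NZ}; see also \cite[Theorem 5.1]{CMZ}, and \cite{YZ} for related eigenvalue statements.

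\begin{lemma}\label{lem-pol}
Let $f$ be a surjective endomorphism of a normal projective variety $X$, let $q>1$ be an integer, and put $T=q^{-1}f^*|_{\N^1(X)}$. Then $f$ is $q$-polarized if and only if $\{T^n\}_{n\in\Z}$ is bounded. In this case:
\begin{itemize}
\item[(1)] every eigenvalue of $f^*$ on $\N^1(X)$ has modulus $q$;
\item[(2)] for each integer $a$ with $a^2\ne q$, the map $f^*-a$ is an isogeny of the abelian variety $P=\Pic^0(X)_{\mathrm{red}}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f^*H\sim qH$ with $H$ ample, then $T$ and $T^{-1}$ preserve the set
$$\{D\in\N^1(X)\mid H+D \text{ and } H-D\text{ are nef}\}.$$
This is a compact neighbourhood of $0$, so the powers of $T$ are bounded.

From now on assume only that the powers of $T$ are bounded. Then (1) is clear. For (2), recall that $\Alb(X)$ is the dual of $P$ and is generated by the image of the Albanese morphism, which we normalize to contain $0$ (cf.~\cite[Remark 9.5.25]{FGA}). We have $\alb\circ f=u\circ\alb+\text{constant}$, where $u$ is dual to $f^*|_P$. Suppose $u-a$ is not surjective. Then the composition
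$$\alpha:X\to\Alb(X)\to\Alb(X)/(u-a)\Alb(X)$$
is non-constant, and $\alpha\circ f=a\alpha+\text{constant}$. For an ample divisor $L$ on the target, we get $f^*\alpha^*L\equiv a^2\alpha^*L$ and $\alpha^*L\not\equiv0$. So $a^2=q$ by (1). This proves (2).

The closure of $\{T^n\}_{n\in\Z}$ is a compact group. It preserves the nef cone, and hence the ample cone. Averaging over this group gives an ample class fixed by $T$. The fixed space of $T$ is defined over $\Q$, so $f^*H\equiv qH$ for some ample Cartier divisor $H$. After taking a multiple of $H$, we have $f^*H-qH\in P$. By (2) with $a=q$, this element equals $f^*L-qL$ for some $L\in P$. Then $H-L$ is ample and $f^*(H-L)\sim q(H-L)$.
\end{proof}

\begin{lemma}\label{lem-psef}{\rm(cf.~\cite[Theorem 1.4]{CMZ})}
Let $f$ be a separable $q$-polarized endomorphism of a normal projective variety $X$. If $K_X$ is $\Q$-Cartier and pseudo-effective, then $R_f=0$ and $K_X\sim_\Q0$.
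\end{lemma}

\begin{proof}
We may assume $n=\dim(X)>0$. Take $H$ ample with $f^*H\sim qH$. Intersecting $K_X=f^*K_X+R_f$ with $(f^*H)^{n-1}$ gives
$$R_f\cdot H^{n-1}=(1-q)K_X\cdot H^{n-1}\le0.$$
So $R_f=0$ and $f^*K_X\sim K_X$. By Lemma \ref{lem-pol}(1), $K_X\equiv0$. A multiple of $K_X$ therefore lies in the kernel of $f^*-1$ on $P$, which is finite by Lemma \ref{lem-pol}(2).
\end{proof}

\section{Descending along the MMP and the proof of Theorem \ref{thm-step}}

\begin{lemma}\label{lem-ray}
Let $f$ be a $q$-polarized endomorphism of an admissible variety $X$. Then every $K_X$-negative extremal ray $R$ is fixed by a positive power of $f_*$.
\end{lemma}

\begin{proof}
Let $z$ span $R$, and choose an ample $\Q$-divisor $H$ with $(K_X+H)\cdot z<0$. The map $T$ of Lemma \ref{lem-pol} lies in a compact group, so $T^{n_j}\to\id$ for some sequence $n_j\to+\infty$. Dually, $q^{-n_j}f_*^{n_j}z\to z$. Hence the extremal rays $f_*^{n_j}R$ are $(K_X+H)$-negative for large $j$. By (M1), two of them coincide. Since $f_*$ is invertible, $R$ is periodic.
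\end{proof}

For the lifting to the flip in the next proof, compare \cite{Zh} and \cite[Lemma 6.6]{MZ1}.

\begin{proof}[Proof of Theorem \ref{thm-step}]
Let $\tau:X\to Z$ be the contraction of the ray $R$ which defines the step. By Lemma \ref{lem-ray}, we may assume $f_*R=R$. Then $\tau\circ f$ contracts the fibres of $\tau$. By the rigidity lemma, $\tau\circ f=h\circ\tau$ for a surjective endomorphism $h$ of $Z$. If $X'=Z$, put $f'=h$.

Suppose $X'=X^+$ is the flip. By Lemma \ref{lem-pol}(1), $f_*$ acts on $R$ as multiplication by $q$. So (M2) gives $f^*K_X-qK_X\sim_\Q\tau^*M$ with $M$ a $\Q$-Cartier divisor. Pushing forward, we get $h^*K_Z\sim_\Q qK_Z+M$.

Let $\nu:W\to X^+$ be the normalization of $X^+$ in the field extension given by $h$. There is a birational morphism $\tau':W\to Z$ with $h\circ\tau'=\tau^+\circ\nu$. Since $h$ and $\nu$ are finite, $\tau'$ is small. Therefore
$$qK_W\sim_\Q\nu^*K_{X^+}-\tau'^*M,$$
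and this divisor is $\Q$-Cartier and $\tau'$-ample. By (M3), $W=X^+$. Put $f'=\nu$.

In all cases $\N^1(X')$ embeds equivariantly in $\N^1(X)$, by pullback or by strict transform. So $f'$ is $q$-polarized by Lemma \ref{lem-pol}. For a flip, the embedding is an isomorphism. Otherwise $\N^1(X)=\tau^*\N^1(X')\oplus\R H$ by (M2), where $H$ is ample with $f^*H\sim qH$. The last assertion follows.
\end{proof}

\section{Base surfaces and the proof of Theorem \ref{thm-base}}

The following lemma takes the place of finiteness theorems for local fundamental groups. The idea is that one fixed function acquires arbitrarily high multiplicity on quasi-\'etale covers, whereas its log canonical threshold cannot drop. Local rings are assumed noetherian.

\begin{lemma}\label{lem-local}
Let $(\OO,\m)$ be a two-dimensional normal complete local $k$-algebra with residue field $k$. Suppose there is a local homomorphism $\iota:\OO\to B$ to a two-dimensional klt complete local ring $(B,\n)$ such that $\iota(\m)B$ is $\n$-primary. Let $\psi:\OO\to\OO$ be a finite injective $k$-algebra homomorphism which is \'etale over the punctured spectrum. Then $\psi$ is an isomorphism.
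\end{lemma}

\begin{proof}
Suppose not. By completeness, $\psi$ is not surjective on $\m/\m^2$. Let $N_j$ be the generalized kernel of $\psi$ on the finite-dimensional vector space $\m/\m^j$. Then $N_2\ne0$, and the maps $N_{j+1}\to N_j$ are onto by the Fitting decomposition. A non-zero element of $\varprojlim N_j$ gives
$$0\ne u\in\m\quad\text{with}\quad\psi^s(u)\to0\ \text{ as } s\to\infty$$
in the $\m$-adic topology.

Since $\iota(\m)B$ is $\n$-primary, $2=\dim B\le\dim(\OO/\ker\iota)$. So $\iota$ is injective. As $B$ is klt, a log resolution shows that $(\Spec B,c\operatorname{div}\iota(u))$ is lc for some $c>0$. In other words,
\begin{equation}\label{eq-lct}
c\,w(\iota(u))\le A_B(w)\quad\text{for every divisorial valuation } w \text{ over } \Spec B.
\end{equation}

Take an integer $N>2/c$, and then $s$ with $\psi^s(u)\in\m^N$. The base change of $\psi^s$ along $\iota$ is a finite surjective cover of $\Spec B$. It is \'etale off the closed point, because $\iota(\m)B$ is $\n$-primary. Let $\Spec B'$ be the normalization of a component which dominates $\Spec B$. Then $(B',\n')$ is a normal complete local ring, finite and quasi-\'etale over $B$. In particular it is $\Q$-Gorenstein.

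The second projection gives a homomorphism $\iota':\OO\to B'$ with $\iota'\circ\psi^s=\iota$. It is local, since $\psi^s(\m)\OO$ is $\m$-primary. Hence
$$\iota(u)=\iota'(\psi^s(u))\in(\n')^N.$$

There is a prime divisor $E$ over the closed point of $\Spec B'$ with $A_{B'}(\operatorname{ord}_E)\le2$. If $B'$ is regular, blow up the closed point. Otherwise take any exceptional curve of the minimal resolution; its discrepancy is at most $0$. Let $w$ be the restriction of $\operatorname{ord}_E$ to $B$. By \eqref{eq-lct} and \eqref{eq-disc},
$$cN\le c\,w(\iota(u))\le A_B(w)\le A_{B'}(\operatorname{ord}_E)\le2.$$
This contradicts the choice of $N$.
\end{proof}

Part (2) below uses the familiar accumulation of ramification at a totally invariant point; compare \cite[Theorem B]{BFF}, \cite[Section 3]{BH} and \cite[Lemma 10.1]{CMZ}.

\begin{proof}[Proof of Theorem \ref{thm-base}(1) and (2)]
(1) The fibre $\pi^{-1}(y)$ contains no prime divisor $D$. Indeed, such a $D$ misses the general fibre, so it vanishes on the contracted ray. By (M2) and $\pi_*\OO_X=\OO_S$, a multiple of $D$ is then the pullback of an effective Cartier divisor on $S$ supported at $y$, which is absurd.

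So the generic point $\eta$ of a component of $\pi^{-1}(y)$ has codimension two in $X$. The rings $\OO=\widehat{\OO}_{S,y}$ and $B=\widehat{\OO}_{X,\eta}$ satisfy the assumptions of Lemma \ref{lem-local}, since normality and the klt property pass to completions of excellent rings. As $g^{-1}(y)=\{y\}$, the map $g$ induces a finite injective endomorphism of $\OO$ of degree $\deg g>1$. If $y\notin\Supp R_g$, this endomorphism is \'etale over the punctured spectrum, contrary to Lemma \ref{lem-local}.

(2) The surface $S$ is $\Q$-factorial by (M4), and \eqref{eq-disc} reads
\begin{equation}\label{eq-tame}
A_S(g_*v)=A_S(v)+v(R_g).
\end{equation}
Let $\Sigma$ be the finite set of non-klt points of $S$. By \eqref{eq-tame} and the last paragraph of \ref{disc}, $g^{-1}(\Sigma)\subseteq\Sigma$. Since $g$ is onto, $g^{-1}$ permutes the points of $\Sigma$. Suppose $y\in\Sigma$. By Lemma \ref{lem-field}(1), we may pass to a power of $g$ and assume $g^{-1}(y)=\{y\}$.

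Let $\m$ be the ideal of $y$, and let $v$ range over the divisorial valuations centred at $y$. Choose $\ell>0$ with $\ell R_g$ Cartier. By (1), its local equation lies in $\m$. So for all $i\ge0$,
$$(g^i_*v)(R_g)\ge(g^i_*v)(\m)/\ell\ge v(\m)/\ell.$$
Next take a resolution $\mu:W\to S$ with $\m\OO_W=\OO_W(-F)$ invertible. Choose $C>0$ such that $K_W-\mu^*K_S+CF$ is effective near $\mu^{-1}(y)$. Then
$$A_S(v)=A_W(v)+v(K_W-\mu^*K_S)>-Cv(\m).$$
Fix an integer $s\ge\ell C$. Iterating \eqref{eq-tame}, we obtain
$$A_S(g^s_*v)>(s/\ell-C)\,v(\m)\ge0.$$
Every divisorial valuation centred at $y$ has the form $g^s_*v$. So $S$ is klt at $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $Y$ be a point, a smooth projective curve, or a surface $S$ as in Theorem \ref{thm-base}. Suppose $K_Y$ is pseudo-effective, and let $g$ be a separable $q$-polarized endomorphism of $Y$.
\begin{itemize}
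\item[(1)] A closed subset $Z\subsetneq Y$ with $g^{-1}(Z)\subseteq Z$ is empty.
\item[(2)] If $U\subseteq Y$ is open and non-empty, then $Y=U\cup g(U)\cup\dots\cup g^s(U)$ for all large $s$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $n=\dim(Y)>0$. All powers of $g$ are quasi-\'etale by Lemma \ref{lem-psef}.

(1) Let $D$ be the sum of the prime divisors contained in $Z$. Then $g^*D$ is reduced and supported in $Z$, so $g^*D\le D$. But $g^*D\cdot H^{n-1}=qD\cdot H^{n-1}$ for an ample $H$ with $g^*H\sim qH$. Hence $D=0$. If $Z\neq\emptyset$, it follows that $Y$ is a surface and $Z$ is finite. Then $g^{-s}(y)=\{y\}$ for some $y\in Z$ and $s>0$. This contradicts Theorem \ref{thm-base}(1) for $g^s$.

(2) The sets $g^i(U)$, $i\ge0$, are open. Apply (1) to the complement of their union, and use quasi-compactness.
\end{proof}

The tower of Galois closures used next comes from Nakayama and Zhang \cite[Lemma 2.5]{NZ}. Here its smoothness follows directly from Lemma \ref{lem-cover}.

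\begin{proof}[Proof of Theorem \ref{thm-base}(3)]
By Lemma \ref{lem-psef}, $K_S\sim_\Q0$ and $g^s$ is quasi-\'etale for all $s$. So its Galois closure $\theta_s:V_s\to S$ is quasi-\'etale too.

Take $s$ as in Lemma \ref{lem-cover}(2), with $U$ the smooth locus of $S$. Any $y\in S$ equals $g^i(x)$ for some $x\in U$ and $i\le s$. Write $\theta_s=g^i\circ\sigma$, where $\sigma:V_s\to S$ is quasi-\'etale. By purity of the branch locus, $V_s$ is smooth along $\sigma^{-1}(x)$. The Galois group acts transitively on $\theta_s^{-1}(y)$, so $V_s$ is smooth along this whole fibre.

Thus, for all large $s$, $V_s$ is a smooth projective surface with $K_{V_s}\equiv0$. Since $p>3$, such a surface is K3, Enriques, abelian or hyperelliptic, with $\chi(\OO_{V_s})=2,1,0,0$ respectively, and a hyperelliptic surface has an \'etale cover by an abelian surface \cite{BM}.

For $t>s$, the covers $V_t\to V_s$ are \'etale by purity, and their degrees tend to infinity. Since $\chi(\OO_{V_t})=\deg(V_t/V_s)\,\chi(\OO_{V_s})$ stays bounded, $\chi(\OO_{V_s})=0$. So $V_s$ is abelian or hyperelliptic, and $S$ is $Q$-abelian.
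\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We need one standard remark on flips, which involves no endomorphism.

\begin{lemma}\label{lem-flip}
Let $X\dashrightarrow X^+$ be the flip of a $K_X$-negative extremal ray $R$ of an admissible threefold. Then $R^+$ is spanned by a rational curve.
\end{lemma}

\begin{proof}
Choose an ample $\Q$-divisor $H$ with $(K_X+H)\cdot R=0$. There is an effective $\Delta\sim_\Q H$ with $(X,\Delta)$ klt. To see this, take a log resolution $\mu$ of $X$ and an effective exceptional divisor $F$ with $-F$ $\mu$-ample. For small rational $\epsilon>0$ and sufficiently divisible $m>1$, let $G$ be a general member of the very ample system $|m(\mu^*H-\epsilon F)|$. Then $\Delta=\frac1m\mu_*G$ works, because $\mu^*\Delta=\frac1mG+\epsilon F$.

By (M2), $K_X+\Delta$ is pulled back from the base of the flipping contraction. So the strict transform $(X^+,\Delta^+)$ is crepant to $(X,\Delta)$. It is therefore klt, and $\Delta^+\cdot R^+=-K_{X^+}\cdot R^+<0$. For small $\delta>0$, the pair $(X^+,(1+\delta)\Delta^+)$ is klt and its log canonical divisor is negative on $R^+$. Now apply (M1).
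\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $K_X$ is pseudo-effective, take $Y=X$. Otherwise, use (M4) to run an MMP ending with a Fano contraction, and repeat on the base. The dimension drops each time, so we arrive at a variety $Y$ with $K_Y$ pseudo-effective, possibly a point. This gives (2), and all $X_i$ are $\Q$-factorial.

By Theorem \ref{thm-step} and Lemma \ref{lem-field}(2), the sequence is equivariant for a power of $f$, and (3) and (4) hold. Lemma \ref{lem-psef} gives (1).

For (8), birational steps preserve klt singularities, and normal varieties of dimension at most one are smooth. The only remaining kind of step is a Fano contraction of a threefold onto a surface. That surface is klt by Lemma \ref{lem-field} and Theorem \ref{thm-base}(2).

For (5)--(7), we may assume that $K_X$ is not pseudo-effective. The last step is then a Fano contraction, so Lemma \ref{lem-cover} applies to $(Y,f_r)$. By (1) and Theorem \ref{thm-base}(3), $Y$ is a point, an elliptic curve or a $Q$-abelian surface.

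We claim that there is no flip in the sequence if $\dim(Y)>0$. Otherwise, let $X_i\dashrightarrow X_{i+1}$ be the last flip. Then $\pi:X_{i+1}\to Y$ is a morphism with connected fibres. Let $E$ be the union of the positive-dimensional fibres of $\tau^+:X_{i+1}\to Z$. It is a non-empty finite union of curves with classes in $R^+$. Lemma \ref{lem-fibre} for $\tau^+$ gives $f_{i+1}^{-1}(E)\subseteq E$. Lemma \ref{lem-fibre} for $\pi$ and Lemma \ref{lem-cover}(1) then give $\pi(E)=Y$. So $Y$ is an elliptic curve, and the pullback of an ample divisor on $Y$ is positive on $R^+$. The rational curve of Lemma \ref{lem-flip} thus dominates $Y$, which is impossible. This proves the claim.

Hence either $Y$ is a point or every step is a morphism. In both cases the sequence is an MMP over $Y$, and (5) holds.

For (6), note that $k(Y)$ is algebraically closed in $k(X_i)$, so the generic fibre of $X_i\to Y$ is geometrically irreducible. Over some non-empty open set $U$, the fibres are therefore irreducible of dimension $\dim(X_i)-\dim(Y)$. By Lemmas \ref{lem-cover}(2) and \ref{lem-fibre}, every fibre is the image of a fibre over $U$ under a power of the finite morphism $f_i$. So it is irreducible of the same dimension.

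For (7), let $X_i\dashrightarrow X_{i+1}$ be birational. If $Y$ is a point, the inequality holds because $\dim(X_i)\ge2$. Otherwise the step is a divisorial contraction, by the claim. Let $C\subseteq X_{i+1}$ be the set of points with positive-dimensional fibre. It is non-empty, closed and of codimension at least two, and $f_{i+1}^{-1}(C)\subseteq C$ by Lemma \ref{lem-fibre}. By Lemmas \ref{lem-fibre} and \ref{lem-cover}(1), $C$ maps onto $Y$. So in both cases $\dim(Y)\le\dim(X_i)-2\le1$. Then $\dim\N^1(Y)\le1$, so $f_r^*=q\,\id$ by (3), and $f^*=q\,\id$ by (4).
\end{proof}

\end{document}
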